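\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Formal counterexamples, arrangement complements,\\ and the sharp polyhedral curtain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Zivaljevi\'c's polyhedral curtain theorem halves $d$ measures in $\R^d$ by a union of cones of a translated simplicial fan. Its general form divides $n$ measures in $\R^{n(q-1)}$ among $q$ thieves when $q$ is a prime power. We turn these statements into equivalences. For $n\geq 5$, there is a dimension in which any $n$ measures can be cut in the ratio $\alpha$ if and only if $\alpha$ is a fraction with a prime power denominator (Theorem~\ref{thm:ratio}). For $n\geq 5$ in every dimension, and for $n\geq 2$ in dimension $n(q-1)$, the prime power hypothesis on the number of thieves is necessary. For two measures we find all admissible ratios in each dimension $d\geq 2$. The main construction reduces a hyperplane arrangement modulo two different primes and passes through \'etale cohomology.
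\end{abstract}

\section{Introduction}

Polyhedral curtains were introduced in \cite{Z} as substitutes for the hyperplane of the ham sandwich theorem and for the cut points of Alon's necklace theorem. In this paper we determine which proportions they can cut off, and how many thieves they can serve.

A \emph{mass} is an absolutely continuous probability measure on $\R^d$ with compact support. Let $I=\{0,\dots,d\}$, let $\Delta={\rm conv}\{a_j\}_{j\in I}\subset\R^d$ be a simplex with barycenter $0$, and let $V_j$ be the cone over the facet opposite to $a_j$.

\begin{defin}
A \emph{$\Delta$-half-space} is a set $b+\bigcup_{j\in S}V_j$, where $b\in\R^d$ and $\emptyset\neq S\subsetneq I$. Its boundary is a \emph{$\Delta$-curtain}. Masses $\mu_1,\dots,\mu_n$ can be \emph{cut in the ratio} $\alpha\in(0,1)$ if some $\Delta$-half-space has measure $\alpha$ for each of them. They can be \emph{fairly divided among $q\geq 2$ thieves} if there are $b\in\R^d$ and $f:I\to[q]$ such that $\sum_{f(j)=t}\mu_i(b+V_j)=1/q$ for all $i\in[n]$ and $t\in[q]$.
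\end{defin}

\begin{theo}[{\v Zivaljevi\'c \cite[Theorems 3 and 21]{Z}}]\label{thm:Z}
If $q$ is a prime power and $d=n(q-1)$, then any $n$ masses in $\R^d$ can be fairly divided among $q$ thieves.
\end{theo}

The case $q=2$ is the polyhedral curtain theorem. On a necklace there are no arithmetic restrictions. Alon's theorem \cite{Alon} holds for all $q$, and by Stromquist and Woodall \cite{SW} any fraction $\alpha$ of $n$ measures on a circle can be cut off by $n$ arcs. One might therefore expect that the hypothesis on $q$ can be dropped, or at least traded for a larger number of cones. Our main results show that neither is possible.

\begin{theo}[Sharp polyhedral curtain theorem]\label{thm:ratio}
For $n\geq 5$ and $\alpha\in(0,1)$ the following are equivalent.
\begin{enumerate}
\item[(a)] For some $d$, any $n$ masses in $\R^d$ can be cut in the ratio $\alpha$.
\item[(b)] $\alpha=a/p^k$ for a prime $p$ and positive integers $a,k$.
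\end{enumerate}
If (b) holds, then every $d\geq n(p^k-1)$ works. If (b) fails, then in every dimension there are five masses with smooth densities which cannot be cut in the ratio $\alpha$.
\end{theo}

\begin{theo}[Sharp fair division theorem]\label{thm:thieves}
Suppose that $n\geq 5$, or that $n\geq 2$ and $d\leq n(q-1)$. Then any $n$ masses in $\R^d$ can be fairly divided among $q$ thieves if and only if $q$ is a prime power and $d\geq n(q-1)$.
\end{theo}

For instance, in a high enough dimension a curtain can cut off $1/5$, $1/7$ or $3/8$ of any five masses, but there is no dimension in which it can always cut off $1/6$. The existence statements in both theorems follow at once from Theorem~\ref{thm:Z}; the new part is their necessity. Two masses behave differently: they can be cut in any ratio $a/q$ as soon as $d\geq\max\{2,q-1\}$ (Theorem~\ref{thm:two}).

\begin{rem}
The closest earlier work is by Karasev, Rold\'an-Pensado and Sober\'on \cite{KRS}, who extended Theorem~\ref{thm:Z} to generalized Voronoi partitions, again for prime powers. They pointed out that the failure of the Borsuk--Ulam type theorem for other $q$ leaves the geometric problem open. For one mass all $q$ are allowed \cite{VZ}. Other planar fans are treated in \cite{BGK}, and envy-free divisions by translated fans in \cite{SY}. The analogue of Theorem~\ref{thm:ratio} for $d+1$ masses and a convex set, where the answer is $\alpha=1/m$, is due to Akopyan and Karasev \cite{AK}. As far as we know, no case of the fair division problem with $n\geq 2$, $d\geq n(q-1)$ and $q$ not a prime power had been decided.
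\end{rem}

\begin{rem}
Turning \"Ozaydin's equivariant map \cite{Oz} into a geometric counterexample is the strategy of Mabillard and Wagner \cite{MW}, and we follow it in dimension $n(q-1)$. Such maps exist on free complexes of any dimension \cite{AKS}. We cannot use them for large $d$, because the test map of a measure is additive in the cones. Instead we compare characteristic zero with positive characteristic, one prime at a time. This method comes from the work of Quillen and Sullivan on the Adams conjecture \cite{Qu,Su}; see also \cite{Fr}.
\end{rem}

\section{The case of two masses}\label{sec:two}

This case is elementary, and it motivates the formal counterexamples of Section~\ref{sec:formal}.

\subsection{Coordinates}

For a vector $v=(v_j)_{j\in I}$ write $v(S)=\sum_{j\in S}v_j$. For $\emptyset\neq T\subset I$ let $E_T=\R^T/\R\one_T$, and put $E=E_I$. The map $y\mapsto-\sum y_ja_j$ identifies $E$ with $\R^d$ and $V_j$ with $\{y: y_j=\max_k y_k\}$. In particular the choice of $\Delta$ plays no role.

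Let $\Sigma\subset\R^I$ be the standard simplex. For $x\in\Sigma$ put
\[
V_j(x)=\{y\in E: x_je^{y_j}=\max_k x_ke^{y_k}\},\qquad V_S(x)=\bigcup_{j\in S}V_j(x).
\]
We identify $E_T$ with the open face of $\Sigma$ with support $T$ by
\begin{equation}\label{eq:soft}
x_j=e^{c_j}\Big/\sum_{k\in T}e^{c_k}\qquad (j\in T).
\end{equation}
For $T=I$ we get $V_j(x)=V_j-c$, so the interior of $\Sigma$ parametrizes the translates of the fan. If $x_j=0$, then $V_j(x)$ is empty. Boundary points give no new divisions of masses, since replacing the zero coordinates by very small numbers does not change the cones inside a given compact set. For every finite absolutely continuous measure $\mu$, the function $\mu(V_j(x))$ is continuous on $\Sigma$.

Let $\gamma$ be the image of the normalized volume on ${\rm int}\,\Sigma$ under the diffeomorphism $u\mapsto(-\log u_j)_j\in E$. The preimage of $V_j(x)$ is the set where $u_j/x_j$ is minimal, that is, the pyramid with apex $x$ over the $j$-th facet. As in \cite[proof of Theorem 11]{Z}, this gives
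\begin{equation}\label{eq:gamma}
\gamma(V_j(x))=x_j .
\end{equation}

\subsection{Balanced ratios}

Call $\alpha\in(0,1)$ \emph{$d$-balanced} if there is $x\in\Sigma$, with support $T$, such that $\alpha\one_T$ is a convex combination of vectors $\one_S$ with $S\subset T$ and $x(S)=\alpha$.

\begin{theo}\label{thm:two}
If $\alpha$ is $d$-balanced and $d\geq2$, then any two masses in $\R^d$ can be cut in the ratio $\alpha$. If $\alpha$ is not $d$-balanced, then some two masses in $\R^d$ with smooth densities cannot.
\end{theo}

\begin{proof}
Let $\alpha\one_T=\sum\lambda_S\one_S$ be such a convex combination, at the point $x^0$. Put $\mu=(1-\varepsilon)\mu_1+\varepsilon\gamma$. Since $\mu$ has a positive density, $\psi(x)=(\mu(V_j(x)))_j$ is a homeomorphism of $\Sigma$ preserving each open face (\cite{AHA}, \cite[Section 4]{KRS}).

Let $Z$ be the space of pairs $(w,S)$ with $w\in\Sigma$ and $w(S)=\alpha$, where $(w,S)$ and $(w,S')$ are identified if $S$ and $S'$ agree on the support of $w$. It is a union of convex cells, one for each nonempty proper subset $S\subset I$. The cells of two such subsets $S$ and $S\cup\{j\}$ meet where $w_j=0$. As $|I|\geq3$, it follows that $Z$ is connected. The function $h(w,S)=\mu_2(V_S(\psi^{-1}w))$ is continuous on $Z$, and $\sum\lambda_Sh(x^0,S)=\alpha$. Hence $h$ takes the value $\alpha$. We obtain $x$ and $S$ with $\mu_2(V_S(x))=\alpha$ and $|\mu_1(V_S(x))-\alpha|\leq\varepsilon$. Now let $\varepsilon\to0$ and use the compactness of $\Sigma$.

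Suppose next that $\alpha$ is not $d$-balanced, and let $x\in\Sigma$ have support $T$. No convex combination of the vectors $\one_{S\cap T}$ with $x(S)=\alpha$ is a multiple of $\one_T$, because pairing with $x$ would show that the multiple is $\alpha$. By linear separation there is $w\in\R^T$ with $w(T)=0$ and $w(S\cap T)>0$ for all these $S$. Extended by zero, the same $w$ has the same properties at all points near $x$. A partition of unity gives a continuous map $g:\Sigma\to\R^I$ such that $g(x)(I)=0$, $g_j(x)=0$ when $x_j=0$, and $g(x)(S)>0$ when $x(S)=\alpha$. Theorem~\ref{thm:real} below turns $g$ into the required two masses.
\end{proof}

\begin{exam}\label{ex:balanced}
Every $a/q$ with $q\leq d+1$ is $d$-balanced: take $x$ uniform on $q$ indices and use all their $a$-subsets. In the plane the balanced ratios are exactly $1/3$, $1/2$ and $2/3$.

An irrational $\alpha$ is never balanced. Indeed, choose a $\Q$-linear map $\theta:\R\to\Q$ with $\theta(1)=0$ and $\theta(\alpha)=1$. Pairing $\alpha\one_T=\sum\lambda_S\one_S$ with the vector $(\theta(x_j))_j$ would give $0=1$.
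\end{exam}

\section{Formal counterexamples}\label{sec:formal}

We treat both problems together. A \emph{pattern} is a family of subsets of $I$. In the \emph{ratio problem} the patterns are the one-element families $\{S\}$. In the \emph{thieves problem} $\alpha=1/q$, and the patterns are the families $\{f^{-1}(1),\dots,f^{-1}(q)\}$ for $f:I\to[q]$. A pattern is \emph{fair at} $x\in\Sigma$ if $x(S)=\alpha$ for each of its members.

\begin{defin}\label{def:formal}
A \emph{formal counterexample of rank $m$} is a continuous map $g:\Sigma\to(\R^m)^I$ such that for every $x\in\Sigma$:
\begin{enumerate}
\item[(i)] $g(x)(I)=0$, and $g_j(x)=0$ if $x_j=0$;
\item[(ii)] each pattern which is fair at $x$ has a member $S$ with $g(x)(S)\neq0$.
\end{enumerate}
\end{defin}

\begin{theo}\label{thm:real}
If there is a formal counterexample of rank $m\geq1$, then there are masses $\mu_0,\dots,\mu_m$ on $E$ with smooth densities for which the problem has no solution. That is, there are no $x\in\Sigma$ and pattern $P$ with $\mu_i(V_S(x))=\alpha$ for all $i$ and all $S\in P$.
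\end{theo}

The hyperplanes $x(S)=\alpha$ cut the open faces of $\Sigma$ into relatively open convex \emph{cells}, which form a polyhedral complex. For a cell $\sigma$ with support $T(\sigma)$ put
\[
W_\sigma=\{v\in(\R^m)^I: v(I)=0,\ v_j=0\text{ for }j\notin T(\sigma)\}.
\]
Let $Y_\sigma\subset W_\sigma$ be the open set of those $v$ for which each pattern fair on $\sigma$ has a member $S$ with $v(S)\neq0$. If $\tau$ is a face of $\sigma$, then $Y_\tau\subset Y_\sigma$. Thus a formal counterexample is the same as a continuous map with $g(\bar\sigma)\subset Y_\sigma$ for all $\sigma$.

\subsection{Tame potentials}

Regard a smooth map $G:E\to\R^m$ as a function of $c\in\R^I$, and write $\partial_j=\partial/\partial c_j$. Call $G$ \emph{tame} if for some $N$ we have $\partial_jG(c)=0$ whenever $c_j<\max_kc_k-N$. Near a point of the open face $E_T\subset\Sigma$, a tame $G$ depends only on the $c_j$ with $j\in T$. Hence $\nabla G=(\partial_jG)_{j\in I}$ extends continuously to $\Sigma$ and satisfies (i).

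The next lemma is an elementary $h$-principle in the sense of Gromov \cite{Gr}.

\begin{lema}\label{lem:grad}
If there is a formal counterexample of rank $m$, then there is one of the form $\nabla G$ with $G$ tame.
\end{lema}

\begin{proof}
We treat the cells in order of increasing dimension, starting with $G=0$. Suppose that $g$ is a formal counterexample, $G$ is tame, and $g=\nabla G$ on the closed union $K$ of the cells already treated. Let $\sigma$ be the next cell, so $\partial\sigma\subset K$. We shall change $g$ and $G$ so that $g=\nabla G$ on $K\cup\sigma$.

Any homotopy of $g|_{\bar\sigma}$ inside $Y_\sigma$ which is constant on $\partial\sigma$ extends, cell by cell, to a homotopy of formal counterexamples which is constant on $K$. The map $u=g-\nabla G:\bar\sigma\to W_\sigma$ vanishes on $\partial\sigma$, and $Y_\sigma$ is open. So after a small homotopy we may assume that $u$ is smooth and compactly supported in $\sigma$.

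Let $T=T(\sigma)$. Let $L\subset\R^T$ be spanned by $\one_T$ and the vectors $\one_{S\cap T}$ with $x(S)=\alpha$ on $\sigma$. Whether $v\in W_\sigma$ lies in $Y_\sigma$ depends only on the pairings $\langle v,\lambda\rangle=\sum\lambda_jv_j$ with $\lambda\in L$.

In the coordinates $x$, the cell $\sigma$ is open in an affine space with direction $L^\perp$. The differential of (\ref{eq:soft}) is $M={\rm diag}(x)-xx^{t}$, which is positive semidefinite with kernel $\R\one_T$. If $\lambda\in L$ is tangent to $\sigma$ in the coordinates $c$, then $M\lambda\perp L$, so $\lambda^tM\lambda=0$ and $\lambda\in\R\one_T$. By a dimension count, $L/\R\one_T$ is a complement to every tangent space of $\sigma\subset E_T$. Therefore $(c,\lambda)\mapsto c+\lambda$, for $c\in\sigma$ and small $\lambda\in L/\R\one_T$, defines a tubular neighborhood of $\sigma$. On it put
\[
H(c+\lambda)=\chi(\lambda)\langle u(c),\lambda\rangle ,
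\]
where $\chi$ is a bump function with small support, equal to $1$ near $0$. Extend $H$ by zero. Then $H$ is smooth on $E_T$, its support is compact and misses $K$, and $\langle\nabla H,\lambda\rangle=\langle u,\lambda\rangle$ along $\sigma$ for all $\lambda\in L$.

Fix $k\in T$ and a smooth $\phi:\R\to\R$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put
\[
\tilde H(c)=H(c|_T)\prod_{j\notin T}\phi(c_j-c_k+N).
\]
On the support of $\tilde H$ the differences $\max c-c_j$ with $j\in T$ are bounded. For $j\notin T$, the derivative $\partial_j\tilde H$ vanishes unless $c_j-c_k\geq -N-1$. So $\tilde H$ is tame, and $\nabla\tilde H=\nabla H$ on the face $E_T$. For large $N$, the function $\tilde H$ vanishes in a neighborhood of $K$ in $\Sigma$.

Replace $G$ by $G+\tilde H$. The new gradient still equals $g$ on $K$, and on $\sigma$ it has the same pairings with $L$ as $g$. The linear homotopy between the two maps on $\bar\sigma$ therefore stays in $Y_\sigma$, which completes the step.
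\end{proof}

\subsection{From potentials to masses}

\begin{lema}\label{lem:charge}
For every tame $G$ there is an $\R^m$-valued measure $\nu$ on $E$, with a smooth compactly supported density, such that $\nu(V_j(x))=\partial_jG(x)$ for all $j\in I$ and $x\in\Sigma$.
\end{lema}

\begin{proof}
The function $D=\partial_0\partial_1\cdots\partial_dG$ vanishes outside the compact set $\{\max c-\min c\leq N\}\subset E$. Fix $j$ and use the coordinates $u_k=c_k-c_j$, $k\neq j$. The Lebesgue measure in these coordinates does not depend on $j$, and $\partial_k=\partial/\partial u_k$. Since $\partial_jG$ vanishes as soon as some $u_k>N$, integrating in each variable gives
\[
\partial_jG(u)=(-1)^d\int_{u'\geq u}D(u')\,du' .
\]
Let $c'$ be the point with coordinates $u'$, and put $y=-c'$. The condition $u'\geq u$ says that $y_j+c_j\geq y_k+c_k$ for all $k$, that is, $y\in V_j-c$. So the density $(-1)^dD(-y)$ works for interior $x$, and by continuity for all $x$.
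\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Take $G$ and $\nu=(\nu_1,\dots,\nu_m)$ from the two lemmas. By (i), $\nu(E)=0$. By (ii) and compactness there is $\eta>0$ such that
\begin{equation}\label{eq:eta}
\max_{S\in P}\big(|x(S)-\alpha|+\|\nu(V_S(x))\|\big)\geq\eta
\end{equation}
for all $x\in\Sigma$ and all patterns $P$. Multiply $\gamma$ by a smooth cutoff and normalize. This gives a mass $\mu_0$ whose density is positive on the support of $\nu$, and such that $|\mu_0(A)-\gamma(A)|<\eta$ for all measurable $A$. For small $\varepsilon>0$, the measures $\mu_i=\mu_0+\varepsilon\nu_i$ are masses.

If $\mu_i(V_S(x))=\alpha$ for all $i$, then $\nu(V_S(x))=0$, and $|x(S)-\alpha|<\eta$ by (\ref{eq:gamma}). By (\ref{eq:eta}) this cannot hold for all members of a pattern.
\end{proof}

Perturbing a model measure is also the starting point of Sober\'on's counterexample to Gr\"unbaum's conjecture \cite{So}, where the model is Gaussian.

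\section{Diagrams of arrangement complements}\label{sec:arr}

Throughout this section $\alpha=a/q\in(0,1)$ is in lowest terms and $q$ is not a prime power.

\begin{theo}\label{thm:formal}
For every $d$, the ratio problem for $\alpha$ has a formal counterexample of rank $4$.
\end{theo}

\subsection{The diagrams $X$ and $U$}

Let $e=(1,0)\in\C^2$. For $\emptyset\neq T\subset I$ put
\begin{align*}
X(T)&=\{z\in\C^T: z(T)=1,\ z(S)\neq\alpha\text{ for all }S\subset T\},\\
U(T)&=\{v\in(\C^2)^T: v(T)=e,\ v(S)\neq\alpha e\text{ for all }S\subset T\}.
\end{align*}
Extension by zero makes $X$ and $U$ into diagrams over the poset of nonempty subsets of $I$. The map $\iota(z)=(z,0)$ is a map of diagrams $X\to U$.

The space $X(T)$ is the complement of a complex hyperplane arrangement, so it is connected. The space $U(T)$ is the complement of an arrangement of real codimension $4$, so it is simply connected. Both have \emph{finite type}, meaning that their integral homology groups are finitely generated.

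The nerve of the poset of nonempty subsets of $T$ is the barycentric subdivision of the closed face $\Sigma_T$. Hence a point of the homotopy limit $\holim U$ is a continuous map $s:\Sigma\to U(I)$ with $s(\Sigma_T)\subset U(T)$ for all $T$. Given such an $s$, put
\[
g_j(x)=s_j(x)-x_je\in\C^2=\R^4 .
\]
Then (i) holds, and $x(S)=\alpha$ implies $g(x)(S)=s(x)(S)-\alpha e\neq0$. So it suffices to prove that $\holim U\neq\emptyset$.

The idea is as follows. If a prime $\ell$ divides $q$, then all the hyperplanes $q\,z(S)=a$ disappear modulo $\ell$, and only an affine space is left. This solves the problem at every prime $p\neq\ell$. Two different prime divisors of $q$ take care of all $p$.

\subsection{Results used in the proof}

We work in the $\infty$-categories of spaces and of $E_\infty$-algebras, so objectwise equivalences of diagrams can be inverted. For $R=\Q$ or $\F_p$, let $R_\infty$ be the Bousfield--Kan completion, and put $Z^\wedge=\prod_p(\F_p)_\infty Z$. Let $\Lambda=\Q$ if $R=\Q$, and $\Lambda=\overline{\F}_p$ if $R=\F_p$. The cochains $C^*(Z;\Lambda)$ form an $E_\infty$-algebra over $\Lambda$; for $\Lambda=\Q$ it is modelled by Sullivan's polynomial forms.

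\begin{enumerate}
\item[(A)] (\cite[I.7 and VI.8]{BK}; see also \cite{DDK}.) The functor $R_\infty$ preserves weak equivalences and, up to equivalence, finite products. If $Z$ is simply connected and of finite type, then the natural map from $Z$ to the homotopy pullback of $Z^\wedge\to\Q_\infty(Z^\wedge)\leftarrow\Q_\infty Z$ is an equivalence.

\item[(B)] (\cite{BG} for $\Q$, \cite{Ma} for $\F_p$.) Let $\mathcal LZ$ be the space of maps of $E_\infty$-$\Lambda$-algebras $C^*(Z;\Lambda)\to\Lambda$. The evaluation map $Z\to\mathcal LZ$ is an equivalence if $Z$ is connected, nilpotent and $R$-complete, and all $H_i(Z;R)$ are finite-dimensional.

\item[(C)] (Cirici and Horel \cite{CH}.) Consider the category of complex varieties for which each $H^i(-;\Q)$ is pure of weight $2i$. It contains all complements of hyperplane arrangements. On this category the functors $C^*(-;\Q)$ and $H^*(-;\Q)$ are equivalent as lax symmetric monoidal functors. Using the diagonals, they are therefore equivalent as functors to commutative differential graded algebras.

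\item[(D)] (\cite[Expos\'es XI, XV, XVI]{SGA}.) Let $\Lambda=\overline{\F}_p$. \emph{Comparison:} the \'etale and singular cohomology of a smooth complex variety with coefficients in $\Lambda$ agree. \emph{Acyclicity:} an affine space over an algebraically closed field of characteristic $\neq p$ has the \'etale $\Lambda$-cohomology of a point. \emph{Smooth base change:} if $p$ is invertible on a scheme $B$ and $j:B'\to B$ is quasi-compact and quasi-separated, then the formation of $Rj_*\Lambda$ commutes with pullback along smooth morphisms to $B$.
\end{enumerate}

An \emph{augmentation} of a diagram of $\Lambda$-algebras is a map to the constant diagram $\Lambda$.

\begin{lema}\label{lem:aug}
If the diagram $T\mapsto C^*(X(T);\Lambda)$ has an augmentation, then $\holim R_\infty X\neq\emptyset$.
\end{lema}

\begin{proof}
An augmentation is a point of $\holim\mathcal LX$. So it suffices to construct a natural map $\mathcal LZ\to R_\infty Z$ for connected $Z$ of finite type. By definition, $R_\infty Z$ is the homotopy limit of a natural cosimplicial space under $Z$ with terms $R^sZ$, $s\geq1$. Each $R^sZ$ is equivalent to a product $\prod_{i\geq1}K(A_i,i)$, where the $A_i$ are finite-dimensional $R$-vector spaces. Thus (B) applies to it, and we get
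\[
\mathcal LZ\longrightarrow\holim_s\mathcal L(R^sZ)\simeq\holim_sR^sZ\simeq R_\infty Z.\qedhere
\]
\end{proof}

\subsection{Rational and $p$-adic solutions}

\begin{prop}\label{prop:local}
The spaces $\holim\Q_\infty X$ and $\holim X^\wedge$ are nonempty.
\end{prop}

\begin{proof}
By (C), the diagram $C^*(X(T);\Q)$ is equivalent to the diagram $H^*(X(T);\Q)$. The latter is augmented by the projection to $H^0=\Q$. Lemma~\ref{lem:aug} gives the first claim.

Homotopy limits commute with products. For the second claim it therefore suffices to find an augmentation for $\Lambda=\overline{\F}_p$, for each prime $p$. Since $q$ is not a prime power, it has a prime divisor $\ell\neq p$. Choose a valuation ring $O$ of the field $\C$ which dominates $\mathbb Z_{(\ell)}$. Its residue field $\kappa$ is algebraically closed of characteristic $\ell$, and $p$ and $a$ are units in $O$.

Let $\mathcal X(T)$ be the open subscheme of the affine space $\{z(T)=1\}\subset\mathbb A^T_O$ on which
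\[
\prod_{S\subset T}\big(q\,z(S)-a\big)
\]
is invertible. These schemes are smooth over $O$ and form a diagram under extension by zero. The generic fiber $\mathcal X(T)_\C$ is the variety $X(T)$. Over $\kappa$ every factor equals the nonzero constant $-a$, so the special fiber $\mathcal X(T)_\kappa$ is a whole affine space.

Write $R\Gamma$ for \'etale cochains with coefficients in $\Lambda$, a contravariant functor from schemes to $E_\infty$-algebras. We have maps, all natural in $T$,
\[
C^*(X(T);\Lambda)\xleftarrow{\ 1\ }R\Gamma(\mathcal X(T)_\C)\xleftarrow{\ 2\ }R\Gamma(\mathcal X(T))\longrightarrow R\Gamma(\mathcal X(T)_\kappa)\xleftarrow{\ 3\ }\Lambda .
\]
The maps 1 and 3 are equivalences by comparison and acyclicity.

For the map 2, consider the affine morphism $j:\Spec\C\to\Spec O$. Each localization $O_{\mathfrak p}$ is a valuation ring of the algebraically closed field $\C$, hence is strictly henselian, and $O_{\mathfrak p}\otimes_O\C=\C$. So every stalk of $Rj_*\Lambda$ is $R\Gamma(\Spec\C)=\Lambda$, and $\Lambda\to Rj_*\Lambda$ is an equivalence. By smooth base change the same is true for the morphism $\mathcal X(T)_\C\to\mathcal X(T)$. Taking global sections shows that the map 2 is an equivalence.

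Inverting the maps 1, 2 and 3 yields the augmentation.
\end{proof}

\subsection{Gluing the solutions}

The two points just found need not be compatible with each other. The second complex coordinate in $U$ leaves room to connect them.

\begin{lema}\label{lem:join}
The maps of diagrams $\iota\circ{\rm pr}_1,\ \iota\circ{\rm pr}_2:X\times X\to U$ are naturally homotopic.
\end{lema}

\begin{proof}
For $z,w\in X(T)$ and $t\in[0,1]$ put
\[
v=\big((1-t)z+tw,\ t(1-t)(z-w)\big)\in(\C^2)^T .
\]
Then $v(T)=e$, and $v$ goes from $\iota(z)$ to $\iota(w)$. Suppose that $v(S)=\alpha e$ with $0<t<1$. The second coordinate gives $z(S)=w(S)$, and then the first gives $z(S)=\alpha$, which is excluded. So $v\in U(T)$. The formula commutes with extension by zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
Put $\Phi Z=\Q_\infty(Z^\wedge)$. By (A), the space $\holim U$ is the homotopy pullback of
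\begin{equation}\label{eq:square}
\holim U^\wedge\longrightarrow\holim\Phi U\longleftarrow\holim\Q_\infty U .
\end{equation}
By Proposition~\ref{prop:local} we can choose $\xi\in\holim X^\wedge$ and $\zeta\in\holim\Q_\infty X$. Let $\xi'$ and $\zeta'$ be their images in $\holim\Phi X$. Since $\Phi$ preserves finite products, there is a point of $\holim\Phi(X\times X)$ whose two projections lie in the components of $\xi'$ and $\zeta'$.

Since $\Phi$ preserves weak equivalences, Lemma~\ref{lem:join} shows that $\iota\circ{\rm pr}_1$ and $\iota\circ{\rm pr}_2$ induce homotopic maps $\holim\Phi(X\times X)\to\holim\Phi U$. Hence $\iota\xi'$ and $\iota\zeta'$ are joined by a path in $\holim\Phi U$. Together with $\iota\xi$ and $\iota\zeta$, this path is a point of the homotopy pullback of (\ref{eq:square}). So $\holim U\neq\emptyset$.
\end{proof}

\section{Fair divisions in low dimensions}

The first statement is the usual count of degrees of freedom.

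\begin{prop}\label{prop:count}
If $d<n(q-1)$, then some $n$ masses in $\R^d$ cannot be fairly divided among $q$ thieves.
\end{prop}

\begin{proof}
Choose $y^1,\dots,y^n\in\R^I$ whose coordinates $y^i_j$ are linearly independent over $\Q$. Let $\mu_i$ be supported in the image in $E$ of the cube $\|y-y^i\|_\infty\leq\varepsilon$. Given a fair division by the cones $V_j-c$, join $i$ to $j$ if $\mu_i(V_j-c)>0$. This bipartite graph has at least $nq$ edges and $n+d+1\leq nq$ vertices, so it contains a cycle.

If $i$ is joined to $j$ and $k$, then $|y^i_j+c_j-y^i_k-c_k|\leq2\varepsilon$. When we add these differences along the cycle, the $c_j$ cancel. So a nonempty signed sum of distinct numbers $y^i_j$ has absolute value at most $2n\varepsilon$. This is false for small $\varepsilon$.
\end{proof}

In dimension $n(q-1)$ there is only one obstruction to a formal counterexample, and it can be compared with a classical one. Let the symmetric group $\mathfrak S_q$ permute the coordinates of $W=\{w\in(\R^m)^q:\sum w_t=0\}$.

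\begin{theo}[\"Ozaydin \cite{Oz}; see also \cite{AKS}]\label{thm:oz}
If $q$ is not a prime power, then every free $\mathfrak S_q$-complex of dimension $m(q-1)$ has an equivariant map to $W\setminus\{0\}$.
\end{theo}

\begin{theo}\label{thm:critical}
If $q$ is not a prime power, $n\geq2$ and $d=n(q-1)$, then the thieves problem has a formal counterexample of rank $m=n-1$.
\end{theo}

\begin{proof}
Put $r=m(q-1)=d+1-q$, so $r\geq5$. Call $f:T(\sigma)\to[q]$ \emph{fair on $\sigma$} if $x(f^{-1}(t))=1/q$ on $\sigma$ for all $t$. Such an $f$ is onto, so the linear map
\[
\pi_f:W_\sigma\to W,\qquad \pi_f(v)=\big(v(f^{-1}(t))\big)_{t\in[q]},
\]
is onto. Its kernel $K_f$ has codimension $r$. Two of these kernels coincide only if the maps define the same unordered partition of $T(\sigma)$. We have $Y_\sigma=W_\sigma\setminus\bigcup K_f$, the union being over the fair $f$. Thus $Y_\sigma$ is $(r-2)$-connected, and we can define $g$ on the $(r-1)$-skeleton with $g(\bar\sigma)\subset Y_\sigma$.

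If $f$ is fair on $\sigma$, then $\dim\sigma\leq|T(\sigma)|-q\leq r$. In the case of equality, $T(\sigma)=I$ and the affine hull of $\sigma$ determines the partition. Then $\pi_f:Y_\sigma\to W\setminus\{0\}$ is a homotopy equivalence.

The join $[q]^{*(d+1)}$ is the illumination complex of \cite{Z}. Subdivide each of its simplices by the cells of $\Sigma$. The pairs $(\sigma,f)$ with $f$ fair on $\sigma$ form a free $\mathfrak S_q$-subcomplex $Z$ of dimension $r$. The maps $\pi_f\circ g$ fit together to an equivariant map from the $(r-1)$-skeleton of $Z$ to $W\setminus\{0\}\simeq S^{r-1}$. By Theorem~\ref{thm:oz}, its obstruction cocycle is the coboundary of an equivariant $(r-1)$-cochain $b$.

Let $\tau$ be an $(r-1)$-cell and let $f$ be fair on $\tau$. Take a point of $K_f$ lying on no different kernel, and a small sphere linking $K_f$ at this point. The sphere has degree $\pm1$ under $\pi_f$, and degree $0$ under $\pi_{f'}$ for every other fair partition. So the degrees of an element of $\pi_{r-1}(Y_\tau)$ can be prescribed independently for all fair partitions. Since $b$ is equivariant, we can change $g$ inside each $\tau$ so that the difference cochain on $Z$ cancels the obstruction cocycle.

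After this change, $g$ extends over every $r$-cell with a fair partition, by the homotopy equivalence above. All remaining cells have $Y_\sigma=W_\sigma$, so $g$ extends over them as well.
\end{proof}

\section{Proofs of the sharp theorems}

Theorem~\ref{thm:Z} remains true for $d>n(q-1)$. Indeed, choose $T\subset I$ with $|T|=n(q-1)+1$, push the masses forward to $E_T$, and divide them there. This gives a fair division by the cones $V_j(x)$ for some $x\in\Sigma$ with support $T$.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
If $\alpha=a/p^k$ and $d\geq n(p^k-1)$, divide the masses among $p^k$ thieves and unite $a$ of the shares. Now suppose that (b) fails, and fix $d$. If $\alpha$ is irrational, then Example~\ref{ex:balanced} and Theorem~\ref{thm:two} give two masses which cannot be cut in the ratio $\alpha$. If $\alpha$ is rational, then Theorems~\ref{thm:formal} and~\ref{thm:real} give five such masses. Adding further masses keeps a counterexample a counterexample.
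\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thieves}]
Sufficiency was shown above, and $d\geq n(q-1)$ is necessary by Proposition~\ref{prop:count}. Suppose that $q$ is not a prime power. For $n\geq5$ apply Theorem~\ref{thm:ratio} with $\alpha=1/q$, since the share of one thief is a $\Delta$-half-space. For $n\geq2$ and $d=n(q-1)$ apply Theorems~\ref{thm:critical} and~\ref{thm:real}.
\end{proof}

\section{Applications}

\subsection{Pyramids and generalized Voronoi partitions}

Two other fair division theorems are known for prime powers $q$ and $d=n(q-1)$. The first divides a $d$-simplex into pyramids over its facets with a common apex \cite[Theorem 23]{Z}. The second uses the cells $\{y: f_j(y)+c_j=\max_k(f_k(y)+c_k)\}$, where $f_0,\dots,f_d$ are fixed continuous functions whose differences have level sets of measure zero \cite[Section 4]{KRS}. The hypothesis on $q$ is necessary in both.

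\begin{cor}
Suppose that $q$ is not a prime power, and that either $n\geq2$ and $d=n(q-1)$, or $n\geq5$ and $d\geq1$ is arbitrary.
\begin{enumerate}
\item[(a)] There are $n$ masses inside a $d$-simplex such that, for every apex in the simplex, the $d+1$ pyramids cannot be fairly distributed among $q$ thieves.
\item[(b)] There are $n$ masses in $\R^d$ and affinely independent linear functions $f_0,\dots,f_d$ such that, for all weights $c_j$, the cells cannot be fairly distributed among $q$ thieves.
\end{enumerate}
\end{cor}

\begin{proof}
Take the masses given by Theorem~\ref{thm:thieves}. For (a), pull them back by $u\mapsto(-\log u_j)_j$, which takes the pyramids with apex $x$ to the cones $V_j(x)$. For (b), use $f_j(y)=y_j-y_0$.
\end{proof}

\subsection{Remaining cases}

For a rational ratio whose denominator is not a prime power, two masses can always be cut in high dimensions, while five cannot. We do not know where the change occurs.

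\begin{prob}
Is there a dimension in which any three, or any four, masses can be cut in the ratio $1/6$? For $2\leq n\leq4$, is there a dimension $d>5n$ in which any $n$ masses can be fairly divided among six thieves?
\end{prob}

The question in \cite[Section 3]{KRS}, on nested hyperplane cuts with fixed directions, is not settled by our results. Those partitions are only limits of generalized Voronoi partitions, and a counterexample need not survive the limit.

\end{document}
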